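\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\asi}{\mathrm{asi}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\first}{\mathrm{in}}
\newcommand{\last}{\mathrm{out}}

\begin{document}
\title{On the Bernshteyn--Bowen--Weilacher conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernshteyn, Bowen and Weilacher conjectured that if a locally finite bipartite Borel graph has finite asymptotic separation index, and one of its classes satisfies the Hall condition with a factor $c>1$, then a Borel matching covers this class. We prove their conjecture. We also give a short counterexample to a question of Bowen, Kun and Sabok on measurable edge colorings of one-ended bipartite graphings.
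\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally finite Borel graph whose vertex set is the disjoint union of two independent Borel sets $A$ and $B$. We say that $A$ has {\it expansion} $c$ if $|N(F)| \geq c|F|$ for every finite $F \subseteq A$. Expansion $1$ is the Hall condition, and it holds exactly when some matching covers $A$. Laczkovich \cite{L} showed that such a matching cannot always be chosen measurable, even if all degrees are at most two. Marks and Unger \cite{MU} proved that any expansion $c>1$ gives a Borel matching covering $A$ apart from a meager set. The exceptional set is needed, however large $c$ is: this follows from the determinacy method of Marks \cite{Ma}, see \cite[Theorem 1.5]{BBW}. For background on Borel matchings see Kechris and Marks \cite{KM}.

Write $G^R$ for the graph joining distinct vertices at distance at most $R$ in $G$. The {\it asymptotic separation index} $\asi(G)$ is the least $s$ such that for every $R$ the vertex set has a Borel partition $U_0, \dots, U_s$ in which each $U_i$ induces only finite components in $G^R$. Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST} introduced this parameter. They showed that it is at most one for the Schreier graphs of free Borel actions of polycyclic groups and of the lamplighter group, and for every locally finite Borel graph after the removal of an invariant meager set. Bernshteyn, Bowen and Weilacher proposed the following Borel form of the Marks--Unger theorem.

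\begin{conj} \cite[Conjecture 1.12]{BBW}
Let $G$ be a locally finite Borel graph with Borel classes $A$ and $B$. Assume that $A$ has expansion $c>1$ and $\asi(G)<\infty$. Then a Borel matching of $G$ covers $A$.
\end{conj}

They proved it when $c$ exceeds an absolute constant, and for $c \geq 2$ when $\asi(G) \leq 1$. They also settled the cases when $G$ has subexponential growth, when $G$ is two-ended and when the degrees in $B$ are at most two, as well as a case of large unbalanced degrees. For arbitrary $c>1$ they found a Borel injection of $A$ into $B$ that moves every vertex a bounded distance, but not necessarily along an edge \cite[Theorem 1.15]{BBW}. A related problem in distributed computing was studied by Brandt, Maus, Narayanan, Schager and Uitto \cite{BMNSU}. We prove the conjecture in full.

\begin{theorem}\label{main}
Let $G$ be a locally finite Borel graph with Borel classes $A$ and $B$, and let $\asi(G)<\infty$. If $A$ has expansion $c$ for some $c>1$, then $G$ has a Borel matching that covers every vertex of $A$.
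\end{theorem}

Laczkovich's graph shows that $c=1$ is not enough. If both classes have expansion greater than one, then Theorem~\ref{main} and the Schr\"oder--Bernstein argument give a Borel perfect matching. Parallel edges play no role in the statement, so we work with simple graphs.

The last step of the proof resembles an argument in Kun's note on Gardner's conjecture \cite[Proposition 4]{K}. On a measure preserving bipartite graph of bi-infinite paths, he turns a measurable matching by jumps of bounded length into a measurable matching by edges. He removes crossings between the jumps until they determine a coherent system of rays, and then matches each vertex of one class to its successor. His argument uses that two vertices are joined by at most one path, and it converges only almost everywhere. We have to create the rays ourselves. The points of a sparse set make jumps of bounded length along alternating paths, and the Borel local lemma of Bernshteyn and Weilacher \cite{BW} keeps the crossings of these jumps isolated. One round of uncrossing then joins the jumps into disjoint lines, along which we shift the matching. Two further tools are standard: random alternating walks, as in Goel, Kapralov and Khanna \cite{GKK}, and the drawing of many candidates at once, as in Schneider and Wattenhofer \cite{SW}.

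In the absence of expansion, Bowen, Kun and Sabok \cite{BKS} found measurable perfect matchings in all regular, one-ended, hyperfinite, bipartite graphings. (A {\it graphing} is a probability measure preserving Borel graph. It is {\it hyperfinite} if, up to a nullset, it is an increasing union of Borel graphs with finite components.) They asked whether such a graphing of degree $d$ always has a measurable edge coloring with $d$ colors. The answer is no, and the reason is again the one in \cite{K}: every solution determines a coherent choice between two orientations, which cannot be measurable.

\begin{theorem}\label{example}
There is a $3$-regular, one-ended, hyperfinite graphing with a Borel bipartition that has no measurable proper edge coloring with three colors.
\end{theorem}

The example is independent of Theorem~\ref{main}. It does not decide the question for any fixed $d \geq 4$.

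\section{The proof}

Put $s=\asi(G)$. Whenever we choose one of finitely many finite objects, we take the least one with respect to a fixed Borel linear order. By the Lusin--Novikov theorem these choices are Borel. The first lemma reduces the problem to bounded degrees. This reduction is due to Bernshteyn, Bowen and Weilacher \cite[Theorem 1.13]{BBW}, and we include a proof for completeness.

\begin{lemma}\label{weights}
There are integers $a>b \geq 1$ and a Borel function $w:E(G) \to \{0,1,2,\dots\}$ whose sum is equal to $a$ at every vertex of $A$ and at most $b$ at every vertex of $B$.
\end{lemma}

\begin{proof}
Choose positive integers $\alpha, \beta$ with $\beta<\alpha \leq c\beta$, and $k$ so large that $a=(k-2s-2)\alpha$ exceeds $b=k\beta$. Let $U_0, \dots, U_s$ be the partition in the definition of $\asi(G)$ for $R=4k+2$. For $x \in A$ and $1 \leq j \leq k$ let $i_j(x)$ be the least $i$ with $\dist(x,U_i) \leq 2j$. Let $A_j$ consist of those $x \in A$ for which $i_j(x')=i_j(x)$ whenever $\dist(x,x')=2$. If $x \notin A_j$ then $2j-2<\dist(x,U_i) \leq 2j+2$ for some $i$. For fixed $x$ and $i$ this holds for at most two values of $j$. So every $x \in A$ lies in at least $k-2s-2$ of the sets $A_j$.

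Consider a component of the graph formed by the edges incident to $A_j$. The function $i_j$ has a constant value $i$ on its vertices in $A$. Assign to each of these vertices a point of $U_i$ within distance $2k$. Vertices at distance two get points at distance at most $4k+2$, so all the assigned points lie in one component of the graph induced by $U_i$ in $G^R$. Hence there are finitely many of them, and our component is finite as well.

In each such component take $\alpha$ copies of the vertices in $A$ and $\beta$ copies of the vertices in $B$, and apply Hall's theorem. We obtain nonnegative integer weights $w_j$ with sum $\alpha$ at the vertices of $A_j$ and sum at most $\beta$ at the vertices of $B$. The sum of $w_1+\dots+w_k$ is at least $a$ at the vertices of $A$ and at most $b$ at those of $B$. Decrease the weights to get equality on $A$.
\end{proof}

Delete the edges of weight zero. From now on $G$ denotes the remaining graph, and distances are measured in it. We still have $\asi(G) \leq s$. The degrees are at most $a$, so a ball of radius $\ell \geq 1$ has at most $a^{2\ell}$ vertices. We need the following form of the Borel local lemma.

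\begin{theorem}\label{lll} \cite[Theorem 1.29]{BW}
Put independent random variables, uniformly distributed on a fixed finite set, at the vertices of $G$. Let $(E_v)$ be a Borel family of events indexed by vertices. Assume that $E_v$ has probability at most $p$ and depends only on the variables within distance $\ell \geq 1$ of $v$. If $p(ea^{4\ell})^{s+1} \leq 1$, then some Borel assignment of values to the variables avoids every $E_v$.
\end{theorem}

The hypotheses in \cite{BW} are the following. Each event shares variables with at most $d$ others, $p(d+1)^{s+1} \leq e^{-s-1}$, and the graph joining the variables of a common event has a Borel partition into $s+1$ sets inducing finite components. In our situation $d+1 \leq a^{4\ell}$, and this graph is contained in $G^{2\ell}$.

Let $M$ be a Borel matching of $G$. Draw an arc from every $x \in A$ to each of its neighbors, and an arc from every matched $y \in B$ to its partner $M(y)$. The unmatched vertices of $B$ are called {\it terminals}. Consider the random walk that moves from $x \in A$ to $y$ with probability $w(xy)/a$, moves from a matched $y \in B$ to $M(y)$, and stops at a terminal. Let $p_j(u,v)$ be the probability that the walk started at $u$ makes at least $j$ steps and is at $v$ after exactly $j$ steps.

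\begin{lemma}\label{decay}
There is a positive integer $m$, depending only on $a$ and $b$, such that
\begin{equation}\label{eq:decay}
\sum_{j \geq mi} \sum_u p_j(u,v) \leq a^{-i}
\end{equation}
for every vertex $v$ and every integer $i \geq 1$.
\end{lemma}

\begin{proof}
Put $\theta=b/a<1$. The sum $\sum_u p_1(u,v)$ is at most $\theta$ for $v \in B$ and at most $1$ for $v \in A$. The walk alternates between the two classes, so $\sum_u p_j(u,v) \leq \theta^{\lfloor j/2 \rfloor}$ by induction. Thus the left side of (\ref{eq:decay}) is at most $\theta^{(mi-1)/2}/(1-\sqrt{\theta})$. Any $m$ with $\theta^{(m-1)/2} \leq (1-\sqrt{\theta})/a$ will do.
\end{proof}

A set of vertices is {\it $L$-separated} if the distance of any two of its elements is greater than $L$.

\begin{pro}\label{prop}
There is an integer $L$, depending only on $a$, $b$ and $s$, with the following property. Let $M$ be a Borel matching of $G$ and let $S \subseteq A$ be an $L$-separated Borel set of unmatched vertices. Then some Borel matching covers $S$ and all the vertices of $A$ covered by $M$.
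\end{pro}

\begin{proof}
Let $n$ be a large integer and put
$$r=mn, \qquad \rho=m(2r+n), \qquad R=2\rho, \qquad t=8mR,$$
$$t_0=m(2t+2r+n), \qquad T=t_0+t, \qquad L=2(T+R).$$
All of these are constant multiples of $n$. We apply Theorem~\ref{lll} twice. Both times $\ell$ will be linear in $n$, while $\log(1/p)$ will grow exponentially in $n$. So its hypothesis holds once $n$ is large in terms of $a$, $b$ and $s$.

We begin with the points between which the jumps are made.

\medskip

{\bf Claim 1:} There is an $R$-separated Borel set $Z \supseteq S$ such that from every vertex $y$ a directed path $\tau(y)$ with at most $t$ arcs leads to a terminal or to a vertex of $Z$.

\begin{proof}
Put $K=a^{2R}$. Let $y$ be a vertex from which no terminal can be reached in at most $t$ steps. The walk from $y$ surely makes $t$ steps, and $p_t(y,v) \leq a^{-8R}=K^{-4}$ for every $v$ by (\ref{eq:decay}). Hence at least $K^4$ vertices can be reached from $y$ in $t$ steps. At most one vertex of $S$ is within distance $t+R$ of $y$, so at most $K$ of these vertices are within distance $R$ of $S$. A ball of radius $2R$ has at most $K^2$ vertices. Therefore we can greedily select a $2R$-separated set $D(y)$ of $K^2$ of the remaining ones.

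Mark every vertex independently with probability $1/K$. Let $Z$ consist of $S$ and of the marked vertices that have neither a vertex of $S$ nor another marked vertex within distance $R$. This set is $R$-separated. Every vertex of $D(y)$ belongs to $Z$ with probability at least $K^{-1}(1-1/K)^{K-1} \geq 1/(eK)$. These events are independent, because the balls of radius $R$ around the vertices of $D(y)$ are disjoint. So $D(y) \cap Z=\emptyset$ has probability at most $e^{-K/e}$. This event depends only on the marks within distance $t+R$ of $y$. By Theorem~\ref{lll} there is a Borel marking for which $Z$ meets every $D(y)$.
\end{proof}

Fix $Z$ and a Borel choice of the paths $\tau(y)$. A {\it random route} of $x \in Z$ is obtained as follows. Run the walk from $x$ until it stops or has made $t_0$ steps. If it is then at a vertex $y$ that is not a terminal, append $\tau(y)$. A route has at most $T+1$ vertices. Either it ends at a terminal, or it ends in $Z$ after more than $\rho$ steps.

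Define the {\it label} $\lambda(v)$ of a vertex $v$ to be $z$ if $z \in Z$ and $\dist(v,z) \leq r$. Such a $z$ is unique, since $R \geq 2r$. If there is none, put $\lambda(v)=v$. For a route $\omega=(v_0,v_1,\dots)$ of $x$ put
\begin{align*}
H(\omega)&=\{v_j: j \leq \rho \text{ and } \dist(v_j,x) \leq r\},\\
\Lambda(\omega)&=\{\lambda(v_j): j>\rho \text{ or } \dist(v_j,x)>r\}.
\end{align*}
We call $H(\omega)$ the {\it head} of the route. For every label $\xi$ we have
\begin{equation}\label{eq:load}
\sum_{x \in Z} \mathbb{P}\big(\xi \in \Lambda(\omega) \text{ for the random route } \omega \text{ of } x\big) \leq 2a^{-n}.
\end{equation}
To see this, consider first the random steps. If $\xi \notin Z$ then $\xi$ is the label of one vertex, whose distance from $Z$ is greater than $r=mn$. By (\ref{eq:decay}) the random steps contribute at most $a^{-n}$. If $\xi \in Z$ then it is the label of at most $a^{2r}$ vertices, and only visits after more than $\rho$ steps put $\xi$ into $\Lambda(\omega)$. For $x=\xi$ this is the definition, and for $x \neq \xi$ it follows from $R-r>\rho$. Now (\ref{eq:decay}) bounds the contribution by $a^{2r}a^{-(2r+n)}=a^{-n}$. Finally, an appended path $\tau(y)$ can carry the label $\xi$ only if $\dist(y,\xi) \leq t+r$. There are at most $a^{2t+2r}$ such vertices $y$, and $\sum_x p_{t_0}(x,y) \leq a^{-(2t+2r+n)}$ for each of them. So the appended paths also contribute at most $a^{-n}$.

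\medskip

{\bf Claim 2:} There is a Borel choice of a route $\omega_x$ for every $x \in Z$ such that the sets $\Lambda(\omega_x)$ are pairwise disjoint and $\Lambda(\omega_x) \cap S \subseteq \{x\}$.

\begin{proof}
Put $\kappa=2(T+1)a^{-n}$ and $k=\lfloor 1/(12\kappa) \rfloor$. Let every $x \in Z$ draw $k$ independent random routes. This can be done with one variable at $x$, uniform on $\{1,\dots,a\}^{kt_0}$. A route $\omega$ drawn by $x$ is {\it blocked} if $\Lambda(\omega)$ meets $S \setminus \{x\}$, or meets $\Lambda(\omega')$ for a route $\omega'$ drawn by another vertex of $Z$. We estimate the probability that all the routes of $x$ are blocked.

For a fixed route $\omega'$ let $h(\omega')$ be the probability that $\Lambda(\omega) \cap \Lambda(\omega') \neq \emptyset$, where $\omega$ is a random route of $x$. Since $|\Lambda(\omega')| \leq T+1$, inequality (\ref{eq:load}) gives $h(\omega') \leq \kappa$. Let $h$ be the sum of $h(\omega')$ over the routes drawn by the vertices of $Z \setminus \{x\}$. Its terms are independent, and only vertices within distance $2(T+r)$ of $x$ contribute. Fixing $\omega$ and applying (\ref{eq:load}) to its labels, we get $\mathbb{E}h \leq k\kappa$. As $e^z \leq 1+2z$ on $[0,1]$, it follows that $\mathbb{E}e^{h/\kappa} \leq e^{2k}$. Hence
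$$\mathbb{P}(h>1/4) \leq e^{2k-1/(4\kappa)} \leq e^{-k}.$$

At most one vertex of $S$ is within distance $T+r$ of $x$. By (\ref{eq:load}) it belongs to $\Lambda(\omega)$ with probability at most $2a^{-n} \leq 1/4$. Condition on the routes drawn by the other vertices. If $h \leq 1/4$, then the routes of $x$ are blocked independently, each with probability at most $1/2$. Thus all of them are blocked with probability at most $e^{-k}+2^{-k}$.

This event depends only on the variables within distance $2(T+r)$ of $x$, and $k$ grows exponentially in $n$. By Theorem~\ref{lll} there is a Borel choice of the variables for which every $x \in Z$ has a route that is not blocked. Let $\omega_x$ be the first one.
\end{proof}

The chosen routes may still cross, but only inside the heads. We now remove these crossings.

\medskip

{\bf Claim 3:} There are a Borel set of vertices $W \supseteq S$ and a Borel injection $f$ from the non-terminal vertices of $W$ into $W$ such that $(v,f(v))$ is always an arc.

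\begin{proof}
Write $H_x=H(\omega_x)$ and $\Lambda_x=\Lambda(\omega_x)$. The heads are pairwise disjoint, and $x \in H_x$. For distinct $x,y \in Z$, Claim 2 has the following consequences.
\begin{enumerate}
\item[(i)] A common vertex $v$ of $\omega_x$ and $\omega_y$ lies in $H_x \cup H_y$. Otherwise $\lambda(v)$ would belong to both $\Lambda_x$ and $\Lambda_y$.
\item[(ii)] If $\omega_x$ meets $H_y$, then it does so only after more than $\rho$ steps, so $y \in \Lambda_x$. Therefore $y \notin S$, $y \notin \Lambda_y$, and no third route meets $H_y$.
\end{enumerate}
Cut $\omega_x$ at the first vertex where it enters the head of another route. If this head is $H_y$, we say that $x$ {\it feeds} $y$. If there is no such vertex, keep the whole route. In both cases let $\last(x)$ be the last vertex kept. By (ii), every vertex of $Z$ is fed by at most one vertex, and no vertex of $S$ is fed.

If $x$ feeds no vertex, then $\last(x)$ is a terminal or $x$ itself. Suppose that it is $x$ and that $x$ is not a terminal. Then $\omega_x$ returns to $x$ after more than $\rho$ steps. So $x \in \Lambda_x$, and $x$ is not fed, by (ii). Also $x \notin S$, because no arc enters an unmatched vertex of $A$. Discard all such $x$.

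For every remaining $y$ put $\first(y)=\last(x)$ if $x$ feeds $y$, and $\first(y)=y$ if $y$ is not fed. Then $\first(y) \in H_y$, so by (ii) it lies on the part of $\omega_y$ that was kept. Erasing loops, we find in this part a directed path $\pi_y$ from $\first(y)$ to $\last(y)$ without repeated vertices.

By (i) and the definition of the cut, a common vertex of two of these paths must be of the form $\last(x)=\first(y)$, where $x$ feeds $y$ and the paths are $\pi_x$ and $\pi_y$. It is the last vertex of one and the first vertex of the other. So in the union of the paths at most one arc enters and at most one arc leaves each vertex.

It remains to check that an arc leaves every non-terminal vertex $v$ of this union. We may assume that $v=\last(x)$. Then $x$ feeds some $y$, which was not discarded, and $v=\first(y) \in H_y$. If $\pi_y$ had no arcs, then $v=\last(y)$, so $y$ would feed a vertex as well, and $v$ would lie in two heads. Hence the first arc of $\pi_y$ leaves $v$.

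Let $W$ be the vertex set of the union and let $f(v)$ be the successor of $v$. We have $S \subseteq W$, since $\first(y)=y$ for $y \in S$.
\end{proof}

Match every $x \in A \cap W$ to $f(x)$, and let every matched $x' \in A \setminus W$ keep its partner $M(x')$. Suppose that $f(x)=M(x')$ for two such vertices. Then $M(x')$ is a non-terminal vertex of $W$. The only arc leaving it goes to $x'$, so $x' \in W$, a contradiction. Since $f$ is injective, we have obtained a Borel matching. It covers $S$ and every vertex of $A$ covered by $M$.
\end{proof}

The graph $G^L$ has bounded degree, so by the theorem of Kechris, Solecki and Todorcevic \cite[Proposition 4.6]{KST} it has a Borel proper coloring with finitely many colors. This partitions $A$ into finitely many $L$-separated Borel sets. Start with the empty matching. For each of these sets in turn, apply Proposition~\ref{prop} to its unmatched vertices. A vertex of $A$ that is covered stays covered, so the last matching covers $A$. This proves Theorem~\ref{main}.

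\section{The example}

The graph in Theorem~\ref{example} is an infinite star product of copies of $K_{3,3}$, twisted by the Thue--Morse cocycle. Finite star products of this kind appear in the work of Funk, Jackson, Labbate and Sheehan \cite{FJLS} on graphs all of whose $2$-factors are Hamiltonian.

Let $X=\{0,1\}^{\mathbb{N}}$ with the uniform product measure, and let $\sigma$ be the shift that deletes the first digit $x_0$. On $X \times \mathbb{N} \times \mathbb{Z}_3$ join
$$(x,n,i) \quad \text{to} \quad (\sigma x,\, n+1,\, (-1)^{x_0}i),$$
and then identify the three vertices $(x,0,i)$ for each $x$. The resulting graph is simple and $3$-regular, and the parity of the {\it level} $n$ is a Borel bipartition. Give each copy of $X$ at level $n$ the product measure multiplied by $2^{-n}$. For fixed $x_0$, $n$ and $i$ the displayed map preserves this measure. The total mass is $4$, so after normalization we have a graphing. It is hyperfinite, since the vertices of level at most $n$ induce finite components.

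Joining $(x,n)$ to $(\sigma x,n+1)$ defines a forest of one-ended trees on $X \times \mathbb{N}$. Every component of our graph consists of three copies of such a tree, glued together at the leaves. The vertices corresponding to a node and its descendants form a finite set, and every finite subset of the component is contained in a set of this form. The rest of the component is connected, as the rest of the tree is connected and has leaves. So the graphing is one-ended.

Suppose that it has a measurable edge coloring by $\mathbb{Z}_3$ that is proper almost everywhere, and hence proper on almost every component. Let $g_{x,n}(i)$ be the color of the edge joining $(x,n,i)$ to $(\sigma x,n+1,(-1)^{x_0}i)$. We show by induction that on these components $g_{x,n}$ is a permutation of $\mathbb{Z}_3$, that is, an affine map with slope $\varepsilon(x,n)=\pm1$. For $n=0$ the three edges have a common endpoint, so this is clear. The colors at the vertex $(x,n+1,i)$ are
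$$g_{0x,n}(i), \qquad g_{1x,n}(-i), \qquad g_{x,n+1}(i).$$
The first two are affine functions of $i$ that never agree. So they have the same slope and different constant terms. The third is then the remaining affine function of that slope. This completes the induction and shows that
$$\varepsilon(x,n)=(-1)^{x_0}\varepsilon(\sigma x,n+1).$$

It follows that $\varepsilon(x,0)=(-1)^{x_0+\dots+x_{n-1}}\varepsilon(\sigma^nx,n)$ for all $n$ and almost all $x$. Thus changing any single digit of $x$ changes the sign of the measurable function $\varepsilon(x,0)$. Its integral over every cylinder set is therefore zero, so it vanishes almost everywhere. This is impossible for a function with values $\pm1$, and Theorem~\ref{example} is proved.

\end{document}
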